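\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
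\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\bi}{{\textstyle\bigcap}}
\newcommand{\ex}{{\textstyle\bigwedge}}

\begin{document}

\title{On the theory of higher rank Euler systems for three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify higher rank Euler systems in the setting where a number field is replaced by a three-manifold and its primes by a Chebotarev link. For every local system over every Gorenstein ring, we prove that the module of Euler systems of the natural rank, when that rank is positive, is free of rank one with a basis given by Reidemeister torsion. No hypothesis is made on the monodromy group or on the residue characteristics. We deduce that Euler systems determine higher Fitting ideals of Selmer modules, and we obtain analogues of the Rubin--Stark conjecture and of Coleman's conjecture for the closed orbits of a pseudo-Anosov suspension flow.
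\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background to the problem}
Burns, Sakamoto and Sano \cite{BSS} proved that an Euler system of higher rank bounds the Fitting ideals of a Selmer module over a Gorenstein ring. Their work leaves three natural questions.
\begin{itemize}
\item Does every representation have an Euler system of the natural rank that is related to $L$-values? For $\mathbb{G}_m$ this is the Rubin--Stark conjecture \cite{Rubin}.
\item Is every Euler system of that rank a multiple of this one? For cyclotomic units this was conjectured by Coleman.
\item Do Euler systems determine all higher Fitting ideals when the coefficient ring is not principal?
\end{itemize}

Burns and Sano \cite{BS} constructed `basic' Euler systems from determinants of Galois cohomology. The question of whether all Euler systems are basic is studied in \cite{BBDS}, \cite{BB} and the recent preprint \cite{Rig}, and the removal of large image hypotheses is studied in \cite{NoBig}. Over a general number field the relation to $L$-values remains conjectural.

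In this article we answer the three questions in arithmetic topology, where rings of integers are compared with three-manifolds and primes with knots (see \cite{Mor}). Mazur \cite{Maz} proposed that the set of all primes should correspond to an infinite link that obeys the Chebotarev density theorem. McMullen \cite{McM} showed that the closed orbits of suitable flows form such links.

\emph{Our theorems concern this topological setting only. They prove no new case of the corresponding conjectures for number fields.}

\subsection{Overview of the solution}
The existence of an Euler system is essentially classical. If a three-manifold has negative Euler characteristic, then its torsion is an element of an exterior power of its first cohomology. For abelian coefficients this is the Alexander function of Lescop \cite{Les}; see also Florens and Massuyeau \cite{FM}. The Euler system relation is the formula of Torres \cite{Tor}.

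The main point is to show that there are no other Euler systems. We do this without Kolyvagin systems. In place of knots whose Euler factor has a simple zero, we use knots whose Euler factor is invertible. Removing such knots does not change the residual cohomology, but it creates new deformation variables. To first order the deformation is a cup product, as in the generic vanishing theory of Green and Lazarsfeld \cite{GL}.

We choose knots in pairs whose homotopy classes differ by a commutator in a suitable finite quotient. The cup product can then be computed on a torus, and we show that it can be made a generic matrix. The Selmer module is therefore supported in codimension two, and this forces every Euler system to be a multiple of the torsion.

\subsection{A summary of results}
Let $M$ be a compact connected oriented three-manifold with no boundary spheres, and let $\cP$ be a Chebotarev link in $M$ (Definition \ref{def cheb}). We designate $m\ge0$ boundary tori as `split'. Let $T$ be a local system of free modules of rank $d\ge 1$ over a Gorenstein ring $R$ that is constant on each split torus. We set
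\[
r:=d\,(m-\chi(M))
\]
and assume that $r>0$.

For a finite sublink $L$ of $\cP$, let $H_L$ be the group of the maximal abelian cover of $M\setminus L$ that is trivial over the split tori. We set $\Lambda_L:=R[H_L]$ and $\Lambda:=\varprojlim_L\Lambda_L$. The $\Lambda$-module $\ES_s(T)$ of Euler systems of rank $s$ is defined in \S\ref{sec def}, and the `torsion systems' are constructed in \S\ref{sec torsion}.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
The $\Lambda$-module $\ES_r(T)$ is free of rank one, and every torsion system is a basis. One has $\ES_s(T)=0$ for every $s>r$.
\end{theorem}

Here $T$ may be reducible or trivial, and $R$ may be $\ZZ$, a field or a finite ring. The condition $r>0$ cannot be omitted (Remark \ref{rank zero}).

\begin{theorem}[Corollary \ref{cor bases} and Theorem \ref{thm RS}]\label{intro2}\
\begin{itemize}
\item[(i)] If $T=R=\ZZ$, then the bases of $\ES_r(T)$ are exactly the torsion systems.
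\item[(ii)] If $\chi(M)=0$, then the regulator of a torsion system is the $r$-th Taylor coefficient at $u=1$ of the equivariant zeta function $\Theta_L(u)$. The regulator of any Euler system of rank $r$ is a multiple of this coefficient.
\end{itemize}
\end{theorem}

\begin{theorem}[Theorem \ref{thm fitt}]\label{intro3}
Let $L$ be large, and let $\fm$ be a maximal ideal of $\Lambda_L$ with finite residue field that lies outside an explicit closed set of codimension at least two. For every $c\in\ES_r(T)$ and every $i\geq0$, the ideal $I_i(c)$ generated by the derivatives of $c$ of order at most $i$ is contained in the $i$-th Fitting ideal of the Selmer module at $\fm$. Equality holds if $c$ is a basis and the residual representation is absolutely irreducible.
\end{theorem}

\subsection{Organization}
Section \ref{sec bidual} contains the algebra that we need. In \S\ref{sec prelim} we introduce Selmer modules of links and prove the codimension two estimate, Proposition \ref{key}. In \S\ref{sec euler} we define Euler systems and prove Theorem \ref{intro1}. The applications to Fitting ideals and zeta functions are in \S\ref{sec app}.

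\subsection{Some general notation}
Rings are commutative, and all of them except $\Lambda$ are noetherian. A Gorenstein ring need not be local. We write $X^*$ for the linear dual of a module $X$, and the unit ideal has infinite grade. Manifolds and knots are smooth and oriented. We write $\mu_K$ for the meridian of a knot $K$.

\section{Exterior power biduals}\label{sec bidual}

Let $A$ be a Gorenstein ring. As in \cite{BSS}, we set $\bi^s_AX:=(\ex^s_AX^*)^*$ for each finitely generated $A$-module $X$. This is a dual module, so it is torsion-free and its sections extend uniquely across closed subsets of $\Spec A$ of codimension at least two.

Let $\partial:F^1\to F^2$ be a map of free $A$-modules of finite rank. We set $H:=\ker(\partial)$ and $N:=\coker(\partial^*)$, so that $H=N^*$. The next lemma is known (compare \cite[App.~B]{Sak}).

\begin{lemma}\label{bidual}
For every $s\geq1$ one has
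\[
\bi^s_AH=(\ex^s_AN)^*=\ker\bigl(\ex^s_AF^1\to F^2\otimes_A\ex^{s-1}_AF^1\bigr).
\]
\end{lemma}

\begin{proof}
The second equality is obtained by dualizing the usual presentation of $\ex^sN$. For the first, consider the map $N\to N^{**}=H^*$. Its kernel and cokernel are of the form $\mathrm{Ext}^1_A(-,A)$ and $\mathrm{Ext}^2_A(-,A)$ respectively. It is therefore bijective in codimension zero and surjective in codimension one. Hence $(\ex^sH^*)^*\to(\ex^sN)^*$ is bijective in codimension at most one, and so is bijective.
\end{proof}

The module $N$ depends only on the class of the complex $[F^1\to F^2]$ in the derived category, and its formation commutes with base change. Every homomorphism $A\to A'$ of Gorenstein rings thus induces a canonical map
\begin{equation}\label{base change}
\bi^s_A\ker(\partial)\to\bi^s_{A'}\ker(\partial\otimes A').
\end{equation}
For $c\in\bi^s_AH$ we write $J(c)$ for the image of $c:\ex^sN\to A$. This is the ideal generated by the coordinates of $c$ in $\ex^sF^1$.

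Now suppose that $F^1$ and $F^2$ have ranks $a+r$ and $a$. Following \cite{BS}, we define
\begin{equation}\label{theta}
\vartheta:\ex^{a+r}F^1\otimes\ex^a(F^2)^*\to\bi^r_AH
\end{equation}
by sending $e\otimes(\varphi_1\wedge\dots\wedge\varphi_a)$ to the result of contracting $e$ successively with $\varphi_1\partial,\dots,\varphi_a\partial$. If $z$ is the image of a basis, then its coordinates are the maximal minors of $\partial$, up to sign. Thus $J(z)=\Fitt^0_A(\coker\partial)$.

\begin{lemma}\label{hartogs}
Let $z$ be the image of a basis under \eqref{theta}.
\begin{itemize}
\item[(i)] If $J(z)$ has grade at least one, then every element of $\bi^r_AH$ equals $\lambda z$ for a unique $\lambda$ in the total quotient ring of $A$. Moreover $\bi^s_AH=0$ for $s>r$.
\item[(ii)] If $J(z)$ has grade at least two, then $\bi^r_AH=Az$.
\end{itemize}
\end{lemma}

\begin{proof}
Outside the zero set of $J(z)$ the map $\partial$ is surjective, so $H$ is locally free of rank $r$ and $z$ generates its top exterior power. In case (i) this open set contains every minimal prime, and biduals are torsion-free. In case (ii) every function on this open set belongs to $A$.
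\end{proof}

\section{Preliminaries concerning the cohomology of link exteriors}\label{sec prelim}

\subsection{Notation and hypotheses}
We fix a compact connected three-manifold $M$ and a union $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_m$ of torus components of $\partial M$, possibly empty. We also fix a Gorenstein ring $R$ and a local system $T$ on $M$ of free $R$-modules of rank $d\ge1$. Throughout we assume the following.

\begin{hypothesis}\
\begin{itemize}
\item[(i)] No component of $\partial M$ is a sphere.
\item[(ii)] The restriction of $T$ to each $\Sigma_i$ is constant.
\item[(iii)] The integer $r:=d(m-\chi(M))$ is positive.
\end{itemize}
\end{hypothesis}

\subsubsection{Chebotarev links}
For a link $L$ in the interior of $M$, let $E_L$ be its exterior and set $G_L:=\pi_1(E_L)$. Only finitely many knots occur in any one argument, and we take tubular neighbourhoods thin enough to be disjoint. We set $\partial^\circ E_L:=\partial E_L\setminus\Sigma$.

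\begin{definition}\label{def cheb}
A countable set $\cP$ of disjoint knots in the interior of $M$ is a \emph{Chebotarev link} if, for every finite subset $L$ of $\cP$ and every finite quotient of $G_L$, each conjugacy class of the quotient is represented by a knot in $\cP\setminus L$.
\end{definition}

By enlarging $L$ one sees that each class is then represented infinitely often. Every $M$ contains a Chebotarev link. Indeed, there are countably many requirements, and they can be met one at a time by adding knots in general position. The condition is weaker than the density condition of \cite{Maz} and \cite{McM}.

We fix a Chebotarev link $\cP$, and a base point that lies on none of its knots. We shall use the following consequence of the definition.

\begin{quote}
$(*)$ Given finitely many non-zero homomorphisms $H_1(E_L)\to\ZZ$, there is a knot in $\cP\setminus L$ on which none of them vanishes.
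\end{quote}
To see this, choose a homology class on which none vanishes and approximate it modulo a large integer.

\subsubsection{Selmer complexes}
For a finite subset $L$ of $\cP$ we set
\[
H_L:=H_1(E_L)/\im H_1(\Sigma),\qquad \Lambda_L:=R[H_L],\qquad T_L:=T\otimes_R\Lambda_L,
\]
with the diagonal action of $G_L$ on $T_L$. The ring $\Lambda_L$ is Gorenstein. If $L\subseteq L'$, then $H_{L'}\to H_L$ is surjective and its kernel is generated by the new meridians.

For a loop $\alpha$ in $E_L$ we define the Euler factor
\[
P_\alpha:=\det(1-\alpha\mid T_L)\in\Lambda_L.
\]
It is a polynomial over $R$ in the class of $\alpha$, and its constant and leading coefficients are units. It is therefore a non-zero-divisor if $\alpha$ has infinite order in $H_L$. Similarly $(P_\alpha,P_\beta)$ has grade at least two if $\alpha$ and $\beta$ are linearly independent in $H_L$.

We fix $L_0$ such that $H_{L_0}$ has rank at least two and $\partial^\circ E_{L_0}$ is non-empty. Such a link exists by the proof of Lemma \ref{large} below, and if $m=0$ one can take $L_0=\emptyset$. Let $\cN$ be the set of finite subsets of $\cP$ that contain $L_0$.

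Let $L\in\cN$. Then $E_L$ has a handle decomposition relative to $\Sigma$ with no $3$-handles. It thus collapses to a two-dimensional cell complex that contains each $\Sigma_i$ with its standard cell structure. The local system $T_L$ is constant on $\Sigma_i$. Evaluation on the fundamental classes of these tori therefore gives a surjection from the cellular cochain complex $C^*(E_L,T_L)$ to $T_L^m[-2]$. We write
\[
C_L=[C^0\to C^1\to C^2]
\]
for its kernel. Then $H^1(C_L)=H^1(E_L,T_L)$. We define the \emph{Selmer module} to be
\[
\cS_L:=H^2(C_L)=\ker\bigl(H^2(E_L,T_L)\to H^2(\Sigma,T_L)\bigr).
\]

Let $\cU_L$ be the open subset of $\Spec\Lambda_L$ on which $C^0\to C^1$ is locally split injective. It contains every prime that does not contain all of the elements $P_\alpha$, so its complement has codimension at least two. Locally on $\cU_L$, the complex $C_L$ is represented by a map
\[
\partial:F^1=C^1/C^0\to F^2=C^2
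\]
of free modules whose ranks differ by $r$. Thus \S\ref{sec bidual} applies locally on $\cU_L$. The resulting constructions with biduals glue, and they extend uniquely to $\Spec\Lambda_L$.

Let $K\in\cP\setminus L$. The manifold $E_L$ is obtained from $E_{L\cup K}$ by attaching a $2$-handle and a $3$-handle. This gives an exact triangle
\begin{equation}\label{triangle}
C_L\to C_{L\cup K}\otimes_{\Lambda_{L\cup K}}\Lambda_L\to[T_L\xrightarrow{1-K}T_L],
\end{equation}
with the last complex in degrees one and two. Locally on $\cU_L$, the middle term is therefore represented by
\begin{equation}\label{block}
\begin{pmatrix}1-K&0\\ \ast&\partial\end{pmatrix}:T_L\oplus F^1\to T_L\oplus F^2 .
\end{equation}

\subsection{Large links}

\begin{definition}
A link $L\in\cN$ is \emph{large} if
\begin{itemize}
\item[(a)] the map $H_1(\partial^\circ E_L)\to H_1(E_L)$ is surjective;
\item[(b)] for each component $S$ of $\partial^\circ E_L$, the image of $H_1(S)$ in $H_L$ has rank at least two;
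\item[(c)] the meridians of $L$ span a subgroup of $H_L$ of rank at least two.
\end{itemize}
We write $L\preceq L'$ if there is a chain $L=L_1\subset\dots\subset L_n=L'$ in which $L_{j+1}=L_j\cup K_j$ and $K_j$ has infinite order in $H_{L_j}$.
\end{definition}

\begin{lemma}\label{large}\
\begin{itemize}
\item[(i)] If $L$ satisfies {\rm(a)}, then $H_L$ is torsion-free. For every $K\in\cP\setminus L$, the link $L\cup K$ then satisfies {\rm(a)} and $H_{L\cup K}\simeq H_L\times\ZZ\mu_K$.
\item[(ii)] If $L$ is large and $L\preceq L'$, then $L'$ is large.
\item[(iii)] For every $L\in\cN$ there is a large $L'$ with $L\preceq L'$.
\end{itemize}
\end{lemma}

\begin{proof}
By (a), the group $H_1(E_L,\partial^\circ E_L)$ embeds in $H_0(\partial^\circ E_L)$ and so is free. Hence $H^2(E_L,\partial^\circ E_L)\simeq H_1(E_L,\Sigma)$ is torsion-free, and so is its subgroup $H_L$. By (a) again, $K$ is homologous to a cycle on $\partial^\circ E_L$. Intersection with such a homology defines a homomorphism $H_{L\cup K}\to\ZZ$ that sends $\mu_K$ to $\pm1$. Since $\mu_K$ generates the kernel of $H_1(E_{L\cup K})\to H_1(E_L)$, claim (i) follows.

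If $K$ has infinite order in $H_L$, then its meridian and longitude are independent in $H_{L\cup K}$. This proves (ii).

For (iii), we first claim that $H_1(E_L)$ is generated by the knots of infinite order in $H_L$. If not, these knots all lie in the kernel of a surjection $f:H_1(E_L)\to\ZZ/\ell$ for some prime $\ell$. Choose a non-zero homomorphism $f':H_L\to\ZZ$. Some class in $H_1(E_L)$ lies in neither kernel, and approximating it by a knot gives a contradiction. Adding finitely many such knots therefore achieves (a).

Adding two further knots of infinite order achieves (c). If we ignore the condition on the order, these two steps also construct $L_0$.

Finally, suppose that (b) fails for a component $S$. Since $S$ is not a sphere, some non-zero class $\alpha\in H_1(S)$ vanishes in $H_L$. Choose a $2$-chain $D$ whose boundary is the sum of $\alpha$ and a cycle on $\Sigma$. Intersection with $D$ is a homomorphism $f:H_1(E_L)\to\ZZ$. It is non-zero, because the intersection form on $S$ is non-degenerate.

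By $(*)$ there is a knot $K$ of infinite order in $H_L$ with $f(K)\ne0$. In $H_{L\cup K}$ one has $\alpha=\pm f(K)\mu_K$. The rank of the image of $H_1(S)$ has therefore increased, and the new boundary torus satisfies (b). After finitely many such steps (b) holds.
\end{proof}

For large $L$, let $\cV_L$ be the set of primes $\fp$ of $\Lambda_L$ such that
\begin{itemize}
\item $\mu^2-1\notin\fp$ for some meridian $\mu$ of $L$, and
\item each component of $\partial^\circ E_L$ contains a loop $\alpha$ with $P_\alpha\notin\fp$.
\end{itemize}
This is an open subset of $\cU_L$. By (b) and (c), it contains all primes of height at most one.

\subsection{Application of the Chebotarev property}

\begin{proposition}\label{key}
Let $L$ be large and let $\fp\in\cV_L$. There is a link $L'\supseteq L$ with the following properties, in which $\fP$ denotes the preimage of $\fp$ in $\Lambda_{L'}$.
\begin{itemize}
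\item[(i)] Every $K\in L'\setminus L$ has infinite order in $H_L$ and satisfies $P_K\notin\fp$.
\item[(ii)] The ideal $\Fitt^0(\cS_{L'})_\fP$ has grade at least two.
\item[(iii)] Suppose that $\Lambda_L/\fp$ is a finite field and that $T_L/\fp T_L$ is absolutely irreducible. Then there is a splitting $\Lambda_{L'}=\Lambda_L[t_0^{\pm1},\dots,t_n^{\pm1}]$ for which the entries of a minimal matrix representing $(C_{L'})_\fP$ have, modulo $\fp$, linearly independent linear terms in the variables $x_j:=t_j-1$.
\end{itemize}
\end{proposition}

\begin{proof}
We abbreviate $E_L$ and $G_L$ to $E$ and $G$.

\smallskip
\emph{Step 1: reduction to a finite field.}
The local system $T$ is defined over a finitely generated subring $R_0$ of $R$, and so are all of our complexes. Let $\fp_0$ be the contraction of $\fp$ to $R_0[H_L]$. This ring is Jacobson, so there is a maximal ideal $\fm\supseteq\fp_0$ that satisfies the conditions defining $\cV_L$. In case (iii) one has $\fm=\fp_0$.

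The residue field of $\fm$ is finite. Let $p$ be its characteristic, $k$ its algebraic closure and $\psi:H_L\to k^\times$ the resulting character. Let $\overline T$ be the specialization of $T_L$ to $k$. Choose a meridian $\mu$ for which $\omega:=\psi(\mu)$ satisfies $\omega^2\ne1$. Since $T$ is a local system on $M$, the element $\mu$ acts on $\overline T$ as the scalar $\omega$.

Let $N$ be the intersection of the kernels of $\psi$ and of the action on $\overline T$. We set
\[
N_1:=N^p[N,N],\qquad N_2:=N_1^p[N_1,N_1].
\]
These are normal subgroups of finite index in $G$.

\smallskip
\emph{Step 2: a spanning set of bilinear forms.}
Let $U$ be a simple constituent of $\overline T$, and set
\[
A:=H^1(E,U),\qquad B:=\ker\bigl(H^1(E,U^*)\to H^1(\partial E,U^*)\bigr).
\]
The definition of $\cV_L$ implies that $H^0(E,U)$ and $H^2(\partial^\circ E,U)$ vanish. By Poincar\'e duality, the Selmer complex of $U$ thus has cohomology $A$ in degree one and $B^*$ in degree two. Its Euler characteristic gives
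\begin{equation}\label{euler char}
\dim A-\dim B=(m-\chi(M))\dim U\geq1 .
\end{equation}

Classes $a\in A$ and $b\in B$ restrict to homomorphisms on $N$. For $\gamma,\delta\in N$ we define a bilinear form on $A\times B$ by
\[
\beta_{\gamma,\delta}(a,b):=\langle a(\gamma),b(\delta)\rangle-\langle a(\delta),b(\gamma)\rangle .
\]
It depends only on the classes of $\gamma$ and $\delta$ modulo $N_1$. We claim that these forms span $(A\otimes_kB)^*$.

The image of $\mu$ in $G/N$ is central, and it acts on $U$ and $U^*$ by scalars different from $1$. Hence $H^1(G/N,U)$ and $H^1(G/N,U^*)$ vanish, and restriction to $N$ is injective on both $A$ and $B$.

Let $W\subseteq\Hom(A,U)\oplus\Hom(B,U^*)$ be the $k$-span of the evaluations at elements of $N$. It is a $G$-submodule. Since $\mu$ acts on the two summands by the distinct scalars $\omega$ and $\omega^{-1}$, the module $W$ is the direct sum of its two projections. Since $U$ is simple, every proper submodule of $\Hom(A,U)$ annihilates a non-zero element of $A$. The first projection of $W$ is therefore all of $\Hom(A,U)$, and similarly for the second.

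Now $\beta_{\gamma,\delta}$ is bilinear in the evaluations at $\gamma$ and at $\delta$. The span of these forms therefore contains $(a,b)\mapsto\langle f(a),f'(b)\rangle$ for all linear maps $f:A\to U$ and $f':B\to U^*$. This proves the claim.

\smallskip
\emph{Step 3: the choice of knots.}
Let $(\gamma_j,\delta_j)$, for $1\le j\le n$, represent all the elements of $(N/N_1)^2$. Choose distinct knots $K_0,\dots,K_n$ in $\cP\setminus L$ such that $K_0$ represents the class of $\mu$ in $G/N_2$ and, for $j\geq 1$, the knot $K_j$ represents that of $\mu[\gamma_j,\delta_j]$. We set $L':=L\cup\{K_0,\dots,K_n\}$ and $E':=E_{L'}$.

Each $K_j$ acts on $\overline T$ as the scalar $\omega$, and $\psi(K_j)=\omega\neq1$. Since $H_L$ is torsion-free, this proves (i). It also shows that $U$ and $U^*$ have no cohomology on the new knots or on the new boundary tori. Thus $A$ and $B$ do not change when $E$ is replaced by $E'$.

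\smallskip
\emph{Step 4: the cup products.}
We construct classes $\xi_j\in\Hom(H_{L'},\FF_p)$ for $1\le j\le n$ such that $\xi_j(\mu_{K_j})=\pm1$, that $\xi_j(\mu_{K_i})=0$ for $i\notin\{0,j\}$, and that
\begin{equation}\label{cup}
\langle\xi_j\cup a,b\rangle=\pm\beta_{\gamma_j,\delta_j}(a,b)
\end{equation}
for every $U$ and all $a\in A$ and $b\in B$.

We fix $j$ and omit it from the notation for $\gamma_j$ and $\delta_j$. With suitable paths to the base point, $K_0$ and $K_j$ define elements $g$ and $g'$ of $G$ with $g'\in g[\gamma,\delta]N_2$. There is therefore a relation in $G$ of the form
\[
g'^{-1}g\,[\gamma,\delta]\prod_iu_i^p\prod_l[v_l,w_l]=1,\qquad u_i,v_l,w_l\in N_1 .
\]

Let $Y$ be the cell complex with one vertex, one edge for each of the letters $g,g',\gamma,\delta,u_i,v_l,w_l$, and one $2$-cell attached along this word. Let $Y^+$ be obtained by attaching cylinders along $g$ and $g'$, and let $Z$ be the union of their free ends. The relation gives a map
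\[
f:(Y^+,Z)\to(E,K_0\cup K_j).
\]
The $2$-cell and the two cylinders define a class $\sigma\in H_2(Y^+,Z;\FF_p)$.

By excision $f_*\sigma$ defines a class in $H_2(E',\partial E';\FF_p)$, and we let $\xi_j$ be its Poincar\'e dual. The boundary of this class consists of a longitude of $K_0$ and a longitude of $K_j$. Hence $\xi_j$ vanishes on $\Sigma$ and has the stated values on meridians. If $\tilde b\in H^1(E',\partial E';U^*)$ lifts $b$, then
\[
\langle\xi_j\cup a,b\rangle=\pm\langle f^*a\cup f^*\tilde b,\sigma\rangle .
\]

It remains to evaluate the right hand side. Since $g-1$ is invertible on $U$ and on $U^*$, we can represent $a$ and $b$ by crossed homomorphisms that vanish on $g$. These also vanish on $N_1$, and hence on $g',u_i,v_l,w_l$. They therefore define classes on the pair $(Y,Y_0)$, where $Y_0$ is the union of the closed edges other than $\gamma$ and $\delta$.

Since $H^0(Z,U^*)=0$, a class in $H^1(Y^+,Z;U^*)$ is determined by its image in $H^1(Y^+,U^*)$. Thus $f^*\tilde b$ is the pull-back of the class on $(Y,Y_0)$ that we have just defined. We may therefore compute the cup product in the compactly supported cohomology of $Y\setminus Y_0$. This space is a punctured torus with generators $\gamma$ and $\delta$, and both local systems are constant on it. The usual formula for the cup product on a torus now gives \eqref{cup}.

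\smallskip
\emph{Step 5: the codimension.}
By Lemma \ref{large}(i), the group $H_{L'}$ is free and the meridians $\mu_{K_j}$ are part of a basis. We can therefore lift $\xi_1,\dots,\xi_n$ to homomorphisms $H_{L'}\to\ZZ$, and add a homomorphism $\xi_0$, so as to obtain an isomorphism $H_{L'}\simeq H_L\times\ZZ^{n+1}$. This gives a splitting $\Lambda_{L'}=\Lambda_L[t_0^{\pm1},\dots,t_n^{\pm1}]$.

Consider the Selmer complex over $k[[x_0,\dots,x_n]]$ of the twist of $U$ by the character $\prod_j(1+x_j)^{\xi_j}$. Its minimal model is a map
\[
A\otimes k[[x]]\to B^*\otimes k[[x]]
\]
with zero constant term. Its linear term is the connecting homomorphism of the first order deformation, which is $\pm\sum_jx_j(\xi_j\cup-)$.

By \eqref{cup} and Step 2, the maps $\xi_j\cup-$ span $\Hom(A,B^*)$. The entries of the matrix therefore have linearly independent linear terms. Taking $U=\overline T$ proves (iii).

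In general, it follows that the entries form part of a system of coordinates on $k[[x]]$. If $B\ne0$, then the ideal of maximal minors has height $\dim A-\dim B+1$, by the standard formula for a generic matrix \cite[Th.~2.5]{BV}. By \eqref{euler char} this is at least two. If $B=0$, then the cokernel vanishes.

The top cohomology of a Selmer complex is right exact in the coefficients. The support of the Selmer module of the twist of $\overline T$ thus lies in the union of the supports for its constituents, and so it too has codimension at least two in $\Spec k[[x]]$.

We have shown that the support of the Selmer module over $R_0[H_{L'}]$ meets the fibre above $\fm$ in codimension at least two at the point $t=1$. By upper semicontinuity of fibre dimension \cite[13.1.3]{EGA}, the same is true above $\fp_0$. By base change it is also true above $\fp$.

The local homomorphism $(\Lambda_L)_\fp\to(\Lambda_{L'})_\fP$ is flat, with regular closed fibre. Unless it is the unit ideal, $\Fitt^0(\cS_{L'})_\fP$ therefore contains two elements that form a regular sequence on this fibre. By the local criterion for flatness they form a regular sequence on $(\Lambda_{L'})_\fP$. This proves (ii).
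\end{proof}

\section{Euler systems}\label{sec euler}

\subsection{Definition}\label{sec def}
Let $L\in\cN$ and $K\in\cP\setminus L$. Applying \eqref{base change} locally on $\cU_L$ gives a map
\[
\pi_K:\bi^s_{\Lambda_{L\cup K}}H^1(E_{L\cup K},T_{L\cup K})\to\bi^s_{\Lambda_L}H^1(E_{L\cup K},T_L),
\]
which plays the role of corestriction. By \eqref{block} and Lemma \ref{bidual}, its target contains $\bi^s_{\Lambda_L}H^1(E_L,T_L)$ as a submodule.

\begin{definition}
An \emph{Euler system of rank $s$} for $T$ is a family
\[
c=(c_L)_L\in\prod_{L\in\cN}\bi^s_{\Lambda_L}H^1(E_L,T_L)
\]
such that $\pi_K(c_{L\cup K})=P_K\cdot c_L$ for all $L\in\cN$ and $K\in\cP\setminus L$. These families form a module $\ES_s(T)$ over $\Lambda=\varprojlim_L\Lambda_L$.
\end{definition}

\subsection{Torsion systems}\label{sec torsion}
We write $D_L$ for the inverse of the determinant of $C_L$. The map \eqref{theta} defines a homomorphism
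\[
\vartheta_L:D_L\to\bi^r_{\Lambda_L}H^1(E_L,T_L).
\]
The two terms of the last complex in \eqref{triangle} are equal, so its determinant is canonically trivial. This gives isomorphisms $\nu_K:D_{L\cup K}\otimes\Lambda_L\simeq D_L$.

In terms of \eqref{block}, the map $\nu_K$ sends $(f\wedge e)\otimes(f^*\wedge\Phi)$ to $e\otimes\Phi$, where $f$ and $f^*$ are the wedge products of dual bases of $T_L$ and $T_L^*$. This description shows that the maps $\nu_K$ for different knots commute, and that
\begin{equation}\label{torres}
\pi_K\circ\vartheta_{L\cup K}=P_K\cdot\vartheta_L\circ\nu_K .
\end{equation}

Fix a basis of $T$. By ordering, orienting and lifting the cells of $E_L$, one obtains a basis of $D_L$. By the invariance of Reidemeister torsion (see \cite{Mil} or \cite{Tur}), the bases obtained in this way lie in a single orbit $\cB_L$ under the group
\[
\Gamma_L:=\{\pm\det(g\mid T_L):g\in G_L\}.
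\]

The triangle \eqref{triangle} comes from a handle decomposition, so $\nu_K$ maps $\cB_{L\cup K}$ to $\cB_L$. This map is surjective because $\Gamma_{L\cup K}\to\Gamma_L$ is. Since $\cN$ is countable and directed, the set $\varprojlim_L\cB_L$ is non-empty.

\begin{definition}
A \emph{torsion system} is a family $z=(\vartheta_L(b_L))_L$ with $(b_L)_L\in\varprojlim_L\cB_L$.
\end{definition}

By \eqref{torres}, every torsion system belongs to $\ES_r(T)$.

\subsection{The classification of Euler systems}

\begin{theorem}\label{main}
Let $z$ be a torsion system. Then the map $\Lambda\to\ES_r(T)$ given by $\lambda\mapsto\lambda z$ is bijective. One has $\ES_s(T)=0$ for every $s>r$.
\end{theorem}

We record a consequence and a remark before giving the proof.

\begin{corollary}\label{cor bases}
If $R$ is a domain, then the bases of $\ES_r(T)$ form a torsor under $R^\times\times\varprojlim_LH_L$. If $T=R=\ZZ$, then they are exactly the torsion systems.
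\end{corollary}

\begin{proof}
For large $L$ the ring $\Lambda_L$ is a Laurent polynomial ring over $R$, so its unit group is $R^\times\times H_L$. If $T=R=\ZZ$, then this group equals $\Gamma_L$.
\end{proof}

\begin{remark}\label{rank zero}
The theorem fails when $r=0$. Choose a longitude $\ell_K$ for every $K\in\cP$. Then $c_L:=\prod_{K\in L}P_{\ell_K}$ defines an Euler system of rank zero with $c_\emptyset=1$. Now take $T=R=\ZZ$ and $m=0$, and let $M$ be the exterior of a two-component link in $S^3$ whose Alexander polynomial is not a unit. Then $z_\emptyset$ is this polynomial, up to a unit, and so $c$ is not a multiple of $z$.
\end{remark}

\subsection{The proof of Theorem \ref{main}}
We call $L$ \emph{good} if it is large and $\cS_L$ vanishes at every minimal prime of $\Lambda_L$.

\begin{lemma}\label{good}
For every $L\in\cN$ there is a good $L'$ with $L\preceq L'$.
\end{lemma}

\begin{proof}
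By Lemma \ref{large} we may assume that $L$ is large. The minimal primes of $\Lambda_L$ are then the ideals $\fq\Lambda_L$, where $\fq$ runs over the finitely many minimal primes of $R$. Proposition \ref{key}, applied to $\fq\Lambda_L$, gives $L'\succeq L$ such that $\cS_{L'}$ vanishes at $\fq\Lambda_{L'}$.

This property persists when one adds a knot $K$ of infinite order. Indeed, \eqref{block} shows that $\cS_{L'\cup K}\otimes\Lambda_{L'}$ vanishes at $\fq\Lambda_{L'}$. By Nakayama's lemma, $\cS_{L'\cup K}$ then vanishes at a prime containing $\fq\Lambda_{L'\cup K}$. We can therefore treat the primes $\fq$ one at a time.
\end{proof}

An Euler factor can be zero, in which case the defining relation of an Euler system gives no information about $c_L$. The next lemma allows us to avoid such factors.

\begin{lemma}\label{directed}
If $L$ is large and $L\subseteq L'$, then there is a good $L''$ with $L\preceq L''$ and $L'\preceq L''$.
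\end{lemma}

\begin{proof}
Let $K_1,\dots,K_e$ be the knots in $L'\setminus L$ that vanish in $H_L$. For each $i$, choose a $2$-chain in $E_L$ whose boundary is the sum of $K_i$ and a cycle on $\Sigma$. Intersection with this chain is a homomorphism $f_i:H_1(E_{L'})\to\ZZ$ with $f_i(\mu_{K_i})=\pm1$.

By $(*)$ there is a knot $K\notin L'$ that has infinite order in $H_L$ and satisfies $f_i(K)\neq0$ for all $i$. In $H_{L\cup K}$ one has $K_i=\pm f_i(K)\mu_K$. Every knot in $L'\setminus L$ thus has infinite order in $H_{L\cup K}$. Hence $L\preceq L\cup K\preceq L'\cup K$, and also $L'\preceq L'\cup K$. We conclude by applying Lemma \ref{good} to $L'\cup K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c\in\ES_r(T)$. Biduals are torsion-free, and the Euler factor of a knot of infinite order is a non-zero-divisor. We therefore have the following descent property.

\begin{quote}
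$(**)$ If $L\preceq L'$ and $c_{L'}=\lambda z_{L'}$ with $\lambda\in\Lambda_{L'}$, then $c_L=\bar\lambda z_L$, where $\bar\lambda$ is the image of $\lambda$ in $\Lambda_L$.
\end{quote}

Let $L$ be good. By Lemma \ref{hartogs}(i) one has $c_L=\lambda_Lz_L$ for a unique $\lambda_L$ in the total quotient ring of $\Lambda_L$. We first show that $\lambda_L\in\Lambda_L$.

Let $\fp$ be a prime of height one. Then $\fp\in\cV_L$, and we choose $L'$ and $\fP$ as in Proposition \ref{key}. Lemma \ref{hartogs}(ii) gives $c_{L'}=\lambda'z_{L'}$ with $\lambda'\in(\Lambda_{L'})_\fP$. We now change base to $(\Lambda_L)_\fp$. The Euler factors of the knots in $L'\setminus L$ are units in this ring, so $c_L\in(\Lambda_L)_\fp z_L$. Hence $\lambda_L\in(\Lambda_L)_\fp$. Since $\Lambda_L$ is Cohen--Macaulay, it follows that $\lambda_L\in\Lambda_L$.

Next let $L\subseteq L'$ be good links, and choose $L''$ as in Lemma \ref{directed}. By $(**)$ and uniqueness, $\lambda_{L''}$ maps to both $\lambda_{L'}$ and $\lambda_L$. Hence $\lambda_{L'}$ maps to $\lambda_L$. Good links are cofinal, so these elements define an element $\lambda\in\Lambda$.

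By Lemma \ref{good} and $(**)$, one has $c_L=\lambda z_L$ for every $L\in\cN$. This proves surjectivity, and the uniqueness of $\lambda_L$ for good $L$ proves injectivity.

Finally let $c\in\ES_s(T)$ with $s>r$. Then $c_L=0$ for good $L$, by Lemma \ref{hartogs}(i). The argument for $(**)$ then shows that $c_L=0$ for every $L$.
\end{proof}

\section{Selmer modules and zeta functions}\label{sec app}

\subsection{Higher Fitting ideals}
We fix a large link $L$ and a maximal ideal $\fm\in\cV_L$ with finite residue field, and we set $A:=(\Lambda_L)_\fm$.

Let $L'\supseteq L$, and let $\mathfrak M$ be the preimage of $\fm$ in $\Lambda_{L'}$. Each splitting of $H_{L'}\to H_L$ identifies $\Lambda_{L'}$ with a ring $\Lambda_L[t_0^{\pm1},\dots,t_n^{\pm1}]$. Expansion in the variables $x_j=t_j-1$ then gives a homomorphism $(\Lambda_{L'})_{\mathfrak M}\to A[[x]]$.

\begin{definition}
Let $c\in\ES_r(T)$ and $i\geq0$. We define $I_i(c)$ to be the ideal of $A$ generated by the coefficients of degree at most $i$ of all elements of $J(c_{L'})\subseteq(\Lambda_{L'})_{\mathfrak M}$, as $L'$ and the splitting vary.
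\end{definition}

These coefficients play the role of the Kolyvagin derivatives in \cite{BSS}.

\begin{theorem}\label{thm fitt}
For every $c\in\ES_r(T)$ and every $i\ge0$ one has
\[
I_i(c)\subseteq\Fitt^i_A\bigl((\cS_L)_\fm\bigr).
\]
Equality holds if $c$ is a basis of $\ES_r(T)$ and $T_L/\fm T_L$ is absolutely irreducible.
\end{theorem}

\begin{proof}
By Theorem \ref{main} one has $J(c_{L'})\subseteq\Fitt^0(\cS_{L'})_{\mathfrak M}$, with equality if $c$ is a basis. By the multilinearity of determinants, the coefficients of degree at most $i$ of an element of this ideal lie in $\Fitt^i_A(\cS_{L'}\otimes A)$.

Let $\partial$ be an $a\times(a+r)$ matrix that represents $(C_L)_\fm$, and set $e:=d\,|L'\setminus L|$. By \eqref{block}, the module $\cS_{L'}\otimes A$ has a presentation matrix with $a+e$ rows in which all but $e$ of the columns are columns of $\partial$ extended by zero. A minor of size $a+e-i$ involves at least $a-i$ of these columns. Expanding along them shows that it lies in $\Fitt^i_A((\cS_L)_\fm)$. This proves the inclusion.

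For the equality, take $\partial$ to be minimal, and choose $L'$ and the splitting as in Proposition \ref{key}(iii). The new Euler factors are units. Over $A[[x]]$ the Selmer complex is therefore represented by a matrix $\partial+(y_{kl})$ in which the entries $y_{kl}$ have no constant term and have independent linear terms modulo $\fm$. These entries form part of a system of coordinates on $A[[x]]$ centred at $x=0$.

The ideal generated by the coefficients of degree at most $i$ of a power series is unchanged by such a change of coordinates. For $i\le a$, every minor of $\partial$ of size $a-i$ is, up to sign, the coefficient of a monomial $y_{k_1l_1}\cdots y_{k_il_i}$ in a maximal minor of $\partial+(y_{kl})$. It therefore belongs to $I_i(c)$. For $i\geq a$ both ideals are equal to $A$.
\end{proof}

\subsection{Rubin--Stark elements}
Suppose now that $\chi(M)=0$, so that $r=md$. We fix a class $\varphi\in H^1(M,\ZZ)$ and a variable $u$.

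The cochain complex of $E_L$ with coefficients in $T_L\otimes u^\varphi$ has Euler characteristic zero. Outside a subset of $\Spec\Lambda_L[u^{\pm1}]$ of codimension at least two, it is locally represented by a square matrix. The determinant of this matrix, taken with respect to cell bases, extends to an element
\[
\Theta_L(u)\in\Lambda_L[u^{\pm1}].
\]
This is the Reidemeister torsion of the complex, and we call it the equivariant zeta function.

We also consider the homomorphism
\[
\rho:H^1(E_L,T_L)\to T_L^m,\qquad a\mapsto\bigl(\langle\varphi\cup a,[\Sigma_i]\rangle\bigr)_{1\le i\le m}.
\]
The cell basis of $T_L^m$ turns its top exterior power into a regulator map
\[
\mathrm{Reg}_\varphi:\bi^r_{\Lambda_L}H^1(E_L,T_L)\to\Lambda_L .
\]

\begin{theorem}\label{thm RS}
Let $z$ be a torsion system. For every $L\in\cN$, and a suitable choice of cell bases, one has
\[
\Theta_L(u)\equiv\pm\mathrm{Reg}_\varphi(z_L)\cdot(u-1)^r\pmod{(u-1)^{r+1}}.
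\]
For every $c\in\ES_r(T)$, the element $\mathrm{Reg}_\varphi(c_L)$ is a $\Lambda_L$-multiple of the coefficient of $(u-1)^r$ in $\Theta_L(u)$.
\end{theorem}

\begin{proof}
It suffices to work locally on $\cU_L$, near $u=1$. The $2$-cell of $\Sigma_i$ is attached along the commutator of two loops that act by powers of $u$. The $r$ rows of the square matrix that correspond to these cells are therefore divisible by $u-1$. After division by $u-1$ they induce $\pm\rho$ at $u=1$. The remaining rows specialize at $u=1$ to the differential $\partial$ of $C_L$.

Contracting a volume element first with the rows of $\partial$ gives $z_L$. Contracting the result with the other $r$ rows gives the stated congruence. The last claim then follows from Theorem \ref{main}.
\end{proof}

\begin{remark}
Let $\overline M$ be the mapping torus of a pseudo-Anosov map of a closed surface, and let $\varphi$ be the class of the fibration. By McMullen's theorem \cite{McM}, the closed orbits of the suspension flow form a Chebotarev link in $\overline M$. Choose $m\ge1$ of these orbits on which $T$ has trivial monodromy. Let $M$ be the real oriented blow-up of $\overline M$ along them, with all boundary tori split, and let $\cP$ consist of the remaining orbits.

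Up to a unit, $\Theta_L(u)$ is then the twisted Lefschetz zeta function of the return map on the punctured fibre (see \cite{Mil2} and \cite{Fri}). The chosen orbits play the role of the places that split completely in \cite{Rubin}. For this flow, Theorem \ref{thm RS} is thus the analogue of the Rubin--Stark conjecture, and Theorem \ref{main} is the analogue of Coleman's conjecture.
\end{remark}

\end{document}
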